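\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\poly}{\mathrm{poly}}
\SetKwProg{Proc}{Procedure}{}{}

\title{Optimal Regularization of Enumeration Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An enumeration algorithm has amortized delay $p$ if, for every $i$, it outputs its first $i$ solutions within time $ip$. Capelli and Strozecki showed how to turn such an algorithm, used as a blackbox, into one with worst case delay $O(p\log N)$ that keeps $O(\log N)$ simulations of it in memory, where $N$ is the number of solutions. We improve both bounds at once: delay $O(p)$ can be achieved with $O(\log N/\log\log N)$ simulations. We prove that this is optimal and determine the whole tradeoff: for delay $O(kp)$, the right number of simulations is $\Theta(1+\log N/\log(k\log N))$. We also characterize the delays that can be achieved when $p$ is unknown, and answer a question of Capelli and Strozecki on this case.
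\end{abstract}

\section{Introduction}

An enumeration algorithm lists the solutions of a problem, each of them once. There are often exponentially many, so the algorithm is commonly judged by its \emph{delay}, the longest wait for the next solution~\cite{JYP88}. A weaker guarantee is sometimes easier to prove: the algorithm has \emph{amortized delay} at most $p$ if its first $i$ solutions appear within time $ip$, for every $i$. This allows a long silence after a productive period.

A \emph{regularization scheme} converts the weaker guarantee into the stronger one. The classical scheme stores the solutions in a queue and releases one every $p$ steps, but the queue may hold a constant fraction of the $N$ solutions. Capelli and Strozecki~\cite{CS23,CS} found a way to do without it. Their \emph{geometric regularization} runs $O(\log N)$ simulations of the algorithm, each in charge of one interval of time, and has delay $O(p\log N)$. It follows that polynomial amortized delay and polynomial delay coincide under polynomial space. However, $\log N$ is typically polynomial in the input size, and this factor is paid twice, in the delay and in the space.

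\subparagraph{Contributions.} We show that the factor in the delay can be removed, and we determine how much of the factor in the space is necessary.

\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer, and consider enumeration processes with $N$ solutions and amortized delay at most a given integer $p$.
\begin{enumerate}
\item There is a regularization scheme, which does not need to know $N$, with delay $O(kp)$ and space
\[
O\Big(1+\frac{\log N}{\log(k\log N)}\Big).
\]
\item If $2\le p\le 2^{\sqrt N}$, then every regularization scheme with delay at most $kp$, using at most $\sqrt N$ bits of memory besides its simulations, holds
\[
\Omega\Big(1+\frac{\log N}{\log(k\log N)}\Big)
\]
simulations at the same time on some such process.
\end{enumerate}
\end{theorem}

As in~\cite{CS}, a simulation counts for one unit of space. For $k=1$ we obtain delay $O(p)$, which is clearly optimal, with $O(\log N/\log\log N)$ simulations. Allowing delay $p\cdot\poly(\log N)$ saves at most a constant factor in space, and a bounded number of simulations forces delay $pN^{\Omega(1)}$.

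The upper bound comes in two stages. A short algorithm, the \emph{cascade}, already has delay $O(p)$ with $O(\log N)$ simulations, and never copies a simulation. A recursive construction built on it saves the remaining factor $\log\log N$. Both can be implemented on a RAM. An algorithm using space $s$ is turned into one with delay $O(p)$ and space $O(s\log N)$ by the first, and space $O(s(\log N/\log\log N+\log s))$ by the second (Theorem~\ref{thm:ram}).

We also treat the case where $p$ is unknown. For a nondecreasing sequence $(w_j)$, delay $O(p\,w_{\lceil\log p\rceil})$ is possible exactly when $\sum_j 1/w_j$ converges, and then $O(\log N/\log\log N)$ simulations suffice (Theorems~\ref{thm:unknown} and~\ref{thm:unknown-lower}). The open problem stated in~\cite{CS} asks whether delay $O(\poly(b)\,p\log p)$ is possible for solutions of $b$ bits. The answer is yes (Corollary~\ref{cor:open}).

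\subparagraph{Related work.} Amortized delay was studied by Goldberg~\cite{Gol91} under the name of cumulative delay. The closest work to ours is~\cite{CS}, from which we take the blackbox model and the idea of giving zones of geometrically increasing size to different simulations. For unknown $p$, that paper obtains delay $O(p\log^2p\,\log N)$ with $O(\log N)$ simulations, and rules out delay $O(\poly(b)\,p)$. It also proves that a scheme which preserves the order of the solutions needs exponential delay or exponential space. Our schemes reorder the solutions too.

To our knowledge, the bounds of~\cite{CS} had not been improved, and no lower bound on the space was known for schemes that may reorder. For instance, in recent work on maximal cliques, Manoussakis~\cite{Man26} uses a queue in order to avoid the factor $\log N$ in the delay. Bringmann, Fischer and Wang~\cite{BFW26} derive delay bounds from bounds on the total time, but they rely on a self-reduction of the problem, which a blackbox does not offer.

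We use several classical tools: Uno's method of outputting alternately before and after a recursive call~\cite{Uno03}, the cycle lemma~\cite{DM47}, the background construction of data structures~\cite{Ove83}, and a density increment argument of the kind familiar in combinatorics.

\subparagraph{Organization of the paper.} Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:cascade} presents the cascade. Section~\ref{sec:optimal} proves the upper bound of Theorem~\ref{thm:main} and extends it to unknown delay. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:ram} the implementation on a RAM.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Enumeration process and delay.} An \emph{enumeration process} $\I$ outputs $N\ge1$ distinct solutions, at steps $1\le T(1)<\dots<T(N)$, and stops right after the last one. The solution output at step $T(i)$ has \emph{rank} $i$. We set $T(0)=0$ and call $g_i=T(i)-T(i-1)$ the $i$th \emph{gap}. The \emph{amortized delay} of $\I$ is $\max_i T(i)/i$. Logarithms are in base $2$, and $N\ge4$ is understood in asymptotic bounds.

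\subparagraph{Blackbox oracle access.} The process is accessed through \emph{simulations}. The instruction $\op{load}$ creates a simulation at step $0$, and $\op{move}$ advances a simulation by one step. One can test whether a simulation stands on a solution, and if so read or output this solution. One can also test whether it has stopped, in which case it stays at step $T(N)+1$. Finally, $\op{copy}$ duplicates a simulation and $\op{free}$ discards it.

Each of these instructions takes constant time, and so does arithmetic on integers of $O(\log(kpN))$ bits. Constant time copies and step counters are also assumed in the blackbox analyses of~\cite{CS}. We account for their real cost in Section~\ref{sec:ram}.

\subparagraph{Regularization scheme.} A \emph{regularization scheme} is a deterministic RAM with such an access, which outputs every solution of $\I$ exactly once, in any order. Its \emph{delay} is the longest time spent without an output, including before the first output and after the last. Its \emph{space} is the largest number of simulations and registers in use at the same time. Our schemes keep their data in linked records of constant size, so that a whole list of records can be released in constant time.

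A \emph{background task} is a program with its own stack, which is executed a prescribed number of instructions at a time. Interrupting it with a countdown costs a constant factor. Our background tasks never run other background tasks, so this factor is paid only once.

\section{Rank Based Regularization}\label{sec:cascade}

\subsection{Alternating Outputs}

We describe our schemes as \emph{bracketed computations}. Such a computation does not output solutions. It \emph{opens} each solution once and later \emph{closes} it. These \emph{events} are well nested, like parentheses, and a paused simulation stands on each open solution. What is executed between the two events of a solution is its \emph{body}. The following is Uno's alternating output method~\cite{Uno03}.

\begin{lemma}\label{lem:bracket}
Suppose that a bracketed computation spends time at most $D$ before its first event, between two consecutive events, and after its last event. If it outputs the solution being opened or closed at every odd numbered event, then it outputs each solution exactly once, with delay $O(D)$.
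\end{lemma}
\begin{proof}
A body contains an even number of events. Hence exactly one of the two events of a solution has an odd number. Moreover, one of any two consecutive events is an output.
\end{proof}

\subsection{The Cascade}

For later use, we work under a hypothesis more general than a bound on the amortized delay.

\begin{definition}
Let $\lambda\ge1$ and $\beta\ge2$ be integers. A process is \emph{$(\lambda,\beta)$-tame} if for every $i\le N$,
\[
\sum_{r\le i}\Big\lfloor\frac{g_r-1}{\lambda}\Big\rfloor\le\frac{i}{\beta}.
\]
\end{definition}

A \emph{hop} moves a simulation until it reaches a solution, has made $\lambda$ moves, or stops. Crossing a gap $g$ takes $\lfloor(g-1)/\lambda\rfloor$ \emph{empty} hops, followed by one hop that ends on a solution. Thus tameness says that at most $i/\beta$ empty hops precede the $i$th solution. A process with amortized delay at most $p$ is $(\beta p,\beta)$-tame for every $\beta\ge2$.

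\begin{algorithm}[ht]
\Proc{$\op{Serve}(j)$}{
  \lIf{this is the first call with argument $j$}{$M[j]\gets\op{load}(\I)$}
  $\mathit{idle}\gets0$\;
  \While{$\mathit{idle}<4$ and $M[j]$ is not finished}{
    make one hop of $M[j]$\;
    \eIf{the hop ends on a solution $y$ whose rank is in $Z_j$}{
      $\op{open}(y)$; $\op{Serve}(j+1)$; $\op{close}(y)$\;
    }{$\mathit{idle}\gets\mathit{idle}+1$\;}
    \lIf{$M[j]$ has stopped or has reached rank $\beta^{j+1}-1$}{free $M[j]$ and mark it finished}
  }
}
$\op{Serve}(0)$\;
\caption{The cascade. Here $Z_j=[\beta^j,\beta^{j+1}-1]$, and each simulation counts the solutions it has met.}
\label{alg:cascade}
\end{algorithm}

\begin{theorem}\label{thm:cascade}
On a $(\lambda,\beta)$-tame process, Algorithm~\ref{alg:cascade} is a regularization scheme with delay $O(\lambda)$ and space $O(1+\log_\beta N)$. It makes no copy, and it has loaded only one simulation at the time of its first output.

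In particular, for every $k\ge2$, amortized delay $p$ can be turned into delay $O(kp)$ with at most $\log_kN+2$ simulations.
\end{theorem}

\subparagraph{Explanation of Algorithm~\ref{alg:cascade}.} Simulation $M[j]$ is in charge of the zone $Z_j$. The zones of~\cite{CS} are intervals of time and may contain no solution, so each solution has to pay for the progress of all later simulations. Our zones are intervals of ranks. Each of them, except the last, contains enough solutions to pay for the next one. A solution therefore pays for a single simulation.

\subparagraph{Correctness.} We show by induction on $j$ that $M[j]$ finishes whenever $\beta^j\le N$. Call a hop of $M[j]$ \emph{idle} if it does not end on a solution of $Z_j$. There are $\beta^j-1$ hops ending on a solution of smaller rank. By tameness there are fewer than $\beta^j$ empty hops, and at most one hop detects that the process has stopped. So $M[j]$ makes fewer than $2\beta^j$ idle hops in total.

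A call to $\op{Serve}(j)$ that leaves $M[j]$ unfinished makes four idle hops. Hence $M[0]$ finishes in its only call. For $j\ge1$, the induction hypothesis shows that $\op{Serve}(j)$ is called once for each of the $\beta^j-\beta^{j-1}\ge\beta^j/2$ ranks of $Z_{j-1}$, which is enough. The zones partition the ranks, so every solution is opened and closed exactly once. It remains available while it is open, since its body only moves simulations of larger index.

\subparagraph{Bounding the delay.} All the work between two consecutive events belongs to a single call of $\op{Serve}$, and consists of at most four hops. The same holds before the first event and after the last. By Lemma~\ref{lem:bracket}, the delay is $O(\lambda)$.

\subparagraph{Space complexity.} $\op{Serve}(j+1)$ is called only if $\beta^j\le N$. So at most $\log_\beta N+2$ simulations are loaded, each with a constant number of registers. Only the last can be unfinished at the end, and it is then freed. The first output is the first event, which precedes the first call to $\op{Serve}(1)$. This proves Theorem~\ref{thm:cascade}.\qed

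\section{Regularization in Optimal Space}\label{sec:optimal}

With delay $O(p)$, the cascade spends one simulation each time the number of solutions doubles. It can use a larger base $\beta$ in two situations: when long gaps are rare, and when a larger delay is acceptable. We show how to be in one of these situations at almost all scales.

To list an interval of $2^L$ solutions, we descend through the scales in about $L^{1/3}$ large steps. At each step, either some much smaller interval has a noticeably smaller mean gap, or long gaps are rare at the scales covered by the step. The first case costs many simulations, but it seldom occurs, because the mean gap cannot become negative. In the second case, two cascades of base about $L^{1/6}$ do most of the work.

\subsection{Blocks and Dispensers}

A \emph{block} $B$ is an interval of ranks $(i,i+n]$. It has \emph{size} $n$, \emph{length} $\ell(B)=T(i+n)-T(i)$ and \emph{mean} $\mu(B)=\ell(B)/n$. A \emph{cursor} for $B$ is a simulation at step $T(i)$. By moving a copy of the cursor, we can make a \emph{pass} over $B$ in time $O(\ell(B))$.

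We use the following form of the cycle lemma~\cite{DM47}.

\begin{lemma}\label{lem:cycle}
Let $c_1,\dots,c_Q$ be integers with sum $S$. There is a cyclic shift of the sequence whose first $i$ terms sum to at most $iS/Q$, for every $i$. It can be found in two scans and constant space.
\end{lemma}
\begin{proof}
Extend the sequence periodically. The function $v\mapsto c_1+\dots+c_v-vS/Q$ has period $Q$. Start the sequence just after an index where this function is maximal.
\end{proof}

Apply the lemma to the gaps of a block $A$. In time $O(\ell(A))$, we find a starting point inside $A$ with the following property. Consider the process which runs from this point to the end of $A$, jumps back to the beginning of $A$, and runs until the starting point. It outputs the solutions of $A$, and its amortized delay is at most $\mu(A)$. We call it the \emph{rotation} $A^\circ$ of $A$. It is represented by two cursors, and its loads and its jump are copies.

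Next, we apply the cascade to a process whose outputs are cursors. Let $C$ be a block cut into consecutive \emph{parts} of equal size. Call a part \emph{short} if its length is at most some given threshold, and suppose that there are $Q\ge1$ short parts. The \emph{weight} of a short part is its length plus the lengths of all the parts lying between the previous short part and itself, in cyclic order.

\begin{lemma}\label{lem:dispenser}
Suppose that the weights $\gamma_1,\dots,\gamma_Q$ satisfy $\sum_i\lfloor(\gamma_i-1)/\lambda\rfloor\le Q/\beta$, and let $1\le q\le Q$. In time $O(\ell(C))$ and constant space, we can choose a cyclic interval of parts containing exactly $q$ short parts, and set up a \emph{dispenser} for them. The dispenser delivers a cursor for each of these $q$ parts, with delay $O(\lambda)$ and space $O(1+\log_\beta q)$. It uses constant space until its first delivery.
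\end{lemma}
\begin{proof}
Consider the process which starts just after some short part and goes around $C$ cyclically. It keeps a copy of its simulation at the beginning of the current part. When it completes a short part, it outputs this copy, and it stops after $q$ outputs. One step of this process is one move of $\I$, so its gaps are the weights. A simulation of it consists of two simulations of $\I$ and a few counters.

By Lemma~\ref{lem:cycle} applied to the numbers $\lfloor(\gamma_i-1)/\lambda\rfloor$, some starting point makes the process $(\lambda,\beta)$-tame. A constant number of passes finds this point and the last of the $q$ parts. The dispenser is the scheme of Theorem~\ref{thm:cascade} run on this process, with its own stack and its own count of events. It pauses after each delivery.
\end{proof}

\subsection{Engines}

An \emph{engine} for a block of size $n$ is a procedure that takes another procedure $f$ as argument. It opens and closes every solution of the block, in a well nested way, and it calls $f$ at least $n/8$ times. These calls let the block pay for work done elsewhere. We allow $f$ to open and close other solutions, and we do not count the space that it uses.

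The cascade gives a first example. Run it with base $k$ on the rotation of the block, and add a call to $f$ at the end of every body. We call this the \emph{simple engine of base $k$}. For a block of mean $O(P)$, it is prepared in time $O(Pn)$ and constant space. It runs in space $O(1+\log_kn)$, with time $O(kP)$ between events apart from one call to $f$.

\begin{proposition}\label{prop:engine}
Given a cursor for a block $B_0$ of size $2^L$ and an integer $P\ge\mu(B_0)$, an engine for $B_0$ can be prepared in time $O(P2^L)$. If each call to $f$ takes time $O(P)$, the engine spends time $O(P)$ before its first event, between two consecutive events, and after its last event. The preparation and the run use space $O(1+L/\log(L+2))$.
\end{proposition}

We prove the proposition in the remainder of this subsection. Set
\[
t=\lceil L^{2/3}\rceil,\qquad d=\lceil L/t\rceil,\qquad \beta=\lceil L^{1/6}\rceil,\qquad u=\lceil\log(12d\beta)\rceil .
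\]
For bounded $L$ the simple engine suffices, so we assume that $\beta\ge2$ and $u\le t-1$. These parameters, and the sizes of the blocks at each depth of the recursion, are computed once, in time $\poly(L)$.

The next lemma is one step of the recursion. It pairs a constant fraction of a block, cut into \emph{atoms}, with smaller \emph{helpers}. The atoms only need to have mean $O(P)$. The recursion continues in the helpers, so their mean must be controlled much more precisely.

\begin{lemma}\label{lem:choice}
Let $B$ be a block whose size $n>2^t$ is a power of two and whose mean $\mu$ is at most $2P$. Let $h=n/2^t$. There are pairwise disjoint sub-blocks $A_1,\dots,A_q$ and $H_1,\dots,H_q$ of $B$ such that the atoms $A_r$ have a common size $a$ and mean at most $4P$, the helpers $H_r$ have size $h$, we have $qa\ge n/4$, and one of the following holds:
\begin{description}
\item[Drop.] $q=1$, $a=n/2$ and $\mu(H_1)\le\mu-P/(2\beta)$.
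\item[Flat.] $a=2^uh$ and $\mu(H_r)\le\mu+P/d$ for every $r$.
\end{description}
Moreover, after a preprocessing in time $O(Pn)$ and constant space:
\begin{enumerate}
\item cursors for the pairs $(A_r,H_r)$ can be delivered in time $O(Pa)$ per pair and space $O(1+t/\log\beta)$, the space being constant until the first pair is delivered;
\item the remaining solutions of $B$ can be listed in time $O(Pn)$ and constant space.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $B$ into $2^t$ \emph{pieces} of size $h$, and let $\nu=\mu-P/(2\beta)$. If some piece has mean at most $\nu$, take it as $H_1$, and let $A_1$ be the half of $B$ that does not contain it. Then $\mu(A_1)\le2\mu\le4P$. We are in the drop case, and both algorithmic claims are immediate.

From now on, assume that every piece has mean greater than $\nu$. Cut $B$ into \emph{segments} of size $a=2^uh$. Call a segment \emph{heavy} if its mean exceeds $4P$, and \emph{light} otherwise. The numbers $\ell(A)-\nu a$, where $A$ ranges over the segments, are positive and sum to $Pn/(2\beta)$. For a heavy segment, $\nu a\le2Pa<\ell(A)/2$, so this number exceeds $\ell(A)/2$. Therefore
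\begin{equation}\label{eq:heavy}
\sum_{A\text{ heavy}}\ell(A)\le\frac{Pn}{\beta}.
\end{equation}
In particular there are at most $n/(4\beta a)\le n/(8a)$ heavy segments. So each half of $B$ contains at least $n/(4a)$ light segments.

Call a piece \emph{good} if its mean is at most $\mu+P/d$. By Markov's inequality, the fraction of pieces that are not good is at most $\mu/(\mu+P/d)\le2d/(2d+1)$. Hence at least $2^t/(3d)$ pieces are good, and some half $C$ of $B$ contains $Q\ge2^t/(6d)$ good pieces. The atoms are the light segments of the other half $C'$. Since $2^u\ge12d\beta$, their number $q$ satisfies
\[
\frac{n}{4a}\le q\le\frac{n}{2a}=2^{t-u-1}\le Q .
\]

To deliver the atoms, apply Lemma~\ref{lem:dispenser} to the segments of $C'$, with $\lambda=8Pa$. The weight $\gamma$ of an atom is its own length, which is at most $4Pa$, plus the total length $\eta$ of the heavy segments just before it. Either $\gamma\le\lambda$, or $\eta>4Pa$ and then $\gamma<2\eta$. In both cases $\lfloor(\gamma-1)/\lambda\rfloor\le\eta/(4Pa)$. By~\eqref{eq:heavy}, these numbers sum to at most $n/(4\beta a)\le q/\beta$, as required.

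To choose and deliver the helpers, apply Lemma~\ref{lem:dispenser} to the pieces of $C$, the short ones being the good ones, with $\lambda=Pa$. The weights sum to $\ell(C)\le2Pn$, so
\[
\sum_i\Big\lfloor\frac{\gamma_i-1}{\lambda}\Big\rfloor\le\frac{2n}{a}=2^{t-u+1}\le\frac{2^t}{6d\beta}\le\frac{Q}{\beta}.
\]
The helpers are the $q$ pieces delivered by this dispenser. We number atoms and helpers in their order of delivery. As $q\le2^t$, the first algorithmic claim follows.

All these choices take a constant number of passes over $B$. To list the remaining solutions, go through the segments of $C'$ and the pieces of $C$. Measure each of them. Its length and its position tell whether it is an atom or a helper. If it is neither, list it from a copy made at its beginning.
\end{proof}

\subparagraph{The recursion.} A block of size at most $2^t$ gets the simple engine of base $2$. The engine of a larger block uses the engines of its helpers. Starting from $B_0$, consider a chain of blocks in which each is a helper of the previous one. The sizes are divided by $2^t$ at each step, so the chain has at most $d$ blocks. Each step increases the mean by at most $P/d$. Hence all the means are at most $2P$, and Lemma~\ref{lem:choice} always applies. The total increase along the chain is at most $P$ and the means stay positive, so
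\begin{equation}\label{eq:drops}
\text{a chain contains at most $4\beta$ blocks in the drop case.}
\end{equation}

\begin{algorithm}[ht]
\Proc{$\op{Run}(B,f)$}{
  \For{$r=1$ \KwTo $q$}{
    take $A_r^\circ$ and the engine of $H_r$, and create the supply task of round $r+1$\;
    move a new simulation of $A_r^\circ$ to its first solution $y$\;
    $\op{open}(y)$; $\op{Run}(H_r,\op{Walk}(0))$; $\op{close}(y)$\;
  }
}
\Proc{$\op{Walk}(j)$}{
  \lIf{this is the first call with argument $j$ in round $r$}{$W[j]\gets\op{load}(A_r^\circ)$}
  \For{at most $32P$ iterations, as long as $W[j]$ has not met all of $Y_j$}{
    $\op{move}(W[j])$\;
    \If{$W[j]$ stands on a solution $y$ whose rank in $A_r^\circ$ is in $Y_j$}{
      $\op{open}(y)$\;
      \eIf{$j<J$}{$\op{Walk}(j+1)$\;}{
        advance the supply task and the sweeper by $cP$ instructions each\;\label{line:pay}
        call $f$\;
      }
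      $\op{close}(y)$\;
    }
  }
}
\caption{The engine of a block $B$ of size greater than $2^t$. Each running engine has its own instance of $\op{Walk}$. A simulation is freed as soon as it is no longer needed.}
\label{alg:engine}
\end{algorithm}

\subparagraph{Explanation of Algorithm~\ref{alg:engine}.} The engine of $B$ works in $q$ rounds, and round $r$ lists $A_r$ and $H_r$. Let $J=\log(a/h)$, so that $J=t-1$ in the drop case and $J=u$ in the flat case. The ranks of $A_r^\circ$ other than the first are divided into the zones
\[
Y_0=[2,h]\qquad\text{and}\qquad Y_j=(2^{j-1}h,\,2^jh]\quad\text{for }1\le j\le J.
\]
The helper pays for $Y_0$, and each zone pays for the next. The last zone pays for the calls to $f$ and for two background tasks, with $c$ a large enough absolute constant.

The \emph{supply task} of round $r$ obtains the pair $(A_r,H_r)$, computes $A_r^\circ$ and prepares the engine of $H_r$. The task of round $q+1$ only lets the dispensers terminate. The \emph{sweeper} lists the solutions of $B$ that are in no atom and no helper. It opens and closes each of them at once, and is not interrupted between these two events.

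\subparagraph{Preparation.} To prepare the engine of $B$, we do the preprocessing of Lemma~\ref{lem:choice} and execute the supply task of round $1$. This takes time $O(Pn)$, plus the preparation of one block of size $n/2^t$. The sum is geometric, so the total is $O(Pn)$, with a constant independent of the depth. Each dispenser makes only one delivery, so the preparation uses constant space per level. Thus an engine that has not started running occupies space $O(d)$. No engine is run during a preparation.

\subparagraph{Correctness.} We argue by induction on the size of $B$. Suppose that the supply task of round $r$ is complete when this round starts, which is true for $r=1$. The process $A_r^\circ$ has amortized delay at most $4P$. So $W[j]$ needs at most $4P\cdot2^jh$ moves, and $2^jh/8$ calls to $\op{Walk}(j)$ are enough.

The engine of $H_r$ makes at least $h/8$ calls to $\op{Walk}(0)$. As $h\ge2$, there are then $h-1\ge h/2$ calls to $\op{Walk}(1)$. By induction on $j$, there are $2^{j-2}h$ calls to $\op{Walk}(j)$ for $2\le j\le J$. Hence all the zones are listed, and Line~\ref{line:pay} is executed $a/2$ times during the round.

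The supply task of round $r+1$ needs time $O(Pa)$ and receives $cPa/2$ instructions, so it completes during round $r$. Over all rounds, $f$ is called $qa/2\ge n/8$ times. The sweeper receives at least $cPn/8$ instructions and needs $O(Pn)$, so it completes as well. The running times of the two tasks do not depend on $c$, so one value of $c$ works at all depths.

Finally, calls only go from a helper to the first zone of its atom, from a zone to the next, and from the last zone to $f$. So no procedure instance is reentered, and no simulation moves while its solution is open.

\subparagraph{Bounding the delay.} We must check that the time between events does not grow with the depth of the recursion. Call $\op{Run}$, $\op{Walk}$ and $\op{Serve}$ (in a simple engine) the \emph{listing procedures}, and identify a run of a simple engine with its call to $\op{Serve}(0)$. A listing procedure calls another one only from inside a body. Outside the bodies of its own solutions, it spends time $O(P)$ before the first of them, between two of them, and after the last. For $\op{Run}$, this holds because the first solution of $A_r^\circ$ is reached within $4P$ moves.

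Every body consists of $O(P)$ instructions of background tasks and at most two calls. Each call is to a listing procedure, or to the argument $f$ of the engine of $B_0$. Arguments are passed as pointers, so a call takes constant time to set up. Now, the work between two consecutive events lies directly in one body, that of the innermost open solution, or else outside all bodies. It therefore takes time $O(P)$. The same holds before the first event and after the last.

\subparagraph{Space complexity.} At any time, the running engines form a chain. A simple engine, which can only be the last, uses space $O(t)$. Each of the others uses space $O(J+1)$ for its zones and its sweeper, $O(1+t/\log\beta)$ for its dispensers, and $O(d)$ for the helper being prepared. By~\eqref{eq:drops}, the total is
\[
O\Big(\beta t+d\Big(u+\frac{t}{\log\beta}+d\Big)\Big)
=O\Big(L^{5/6}+L^{1/3}\log L+\frac{L}{\log L}+L^{2/3}\Big)
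=O\Big(\frac{L}{\log L}\Big).
\]
This proves Proposition~\ref{prop:engine}.\qed

\subsection{From Blocks to Processes}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
We may assume $k\ge2$. The scheme works in phases $L=0,1,\dots$. Phase $L$ takes place if $N\ge2^{L+1}-1$, and runs an engine for the block of ranks $[2^L,2^{L+1}-1]$. This block has size $2^L$ and mean at most $P=2p$. We use the simple engine of base $k$ if $k\ge L$, and the engine of Proposition~\ref{prop:engine} otherwise. The engine of phase $0$ is prepared at the start, in time $O(p)$.

In phase $L$, each call to $f$ advances the following background task by $O(p)$ instructions. The task loads a simulation and finds out whether $N\ge2^{L+2}-1$. If so, it prepares the engine of phase $L+1$. If not, it opens and closes all the solutions of rank at least $2^{L+1}$, with empty bodies, and the scheme halts at the end of the phase. The task takes time $O(p2^L)$ and $f$ is called at least $2^L/8$ times, so the task completes within the phase.

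The time between two events is $O(kp)$, and Lemma~\ref{lem:bracket} gives delay $O(kp)$. With either kind of engine, phase $L\ge1$ uses space $O(1+L/\log(kL))$. Since $L\le\log N$, the announced bound follows.
\end{proof}

\subsection{Regularization with Unknown Delay}\label{sec:unknown}

Like~\cite{CS}, we maintain an estimate of the amortized delay. We use it to change the unit of time, which reduces the problem to the case of a known delay. Let $w_0\le w_1\le\cdots$ be positive integers, and define
\[
F(p)=2^jw_j,\qquad\text{where }j=\lceil\log p\rceil .
\]

\begin{theorem}\label{thm:unknown}
Suppose that $\sum_j1/w_j<\infty$, and that successive values of $w_j$ can be generated in constant time each. There is a regularization scheme, given no bound on the process, with delay $O(F(p))$ and space $O(\log N/\log\log N)$, where $p$ is the actual amortized delay.
\end{theorem}
\begin{proof}
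Let $r(\tau)$ be the number of solutions output strictly before step $\tau$. The \emph{level} at step $\tau\le T(N)$ is the least $j\ge0$ such that $\tau'\le2^j(r(\tau')+1)$ for all $\tau'\le\tau$. It grows by at most one per move, so a simulation can maintain it in constant time. Since $\tau'\le T(r(\tau')+1)\le p(r(\tau')+1)$, it never exceeds $\lceil\log p\rceil$.

Define a process $\J$ with the same solutions as $\I$. One step of $\J$ moves $\I$ until it reaches a solution, or until the number of moves in this step reaches $2^jw_j$, where $j$ is the current level. A step of $\J$ takes time $O(F(p))$.

Consider a step of $\J$ that precedes the $i$th solution, outputs nothing, and ends at level $j$. It consists of $2^jw_j$ moves, all among the first $2^ji$ steps of $\I$. There are thus at most $i/w_j$ such steps. Hence the amortized delay of $\J$ is at most the constant $1+\sum_j1/w_j$. Apply Theorem~\ref{thm:main} to $\J$, with $k=1$.
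\end{proof}

\begin{corollary}\label{cor:open}
There is a regularization scheme, given no bound on the process, with space $O(\log N/\log\log N)$ and delay $O(b^2p\log p)$ on every process with amortized delay at most $p\ge2$ and solutions of at most $b\ge1$ bits.
\end{corollary}
\begin{proof}
Take $w_j=(j+1)\lceil\log(j+2)\rceil^2$, for which the series converges. We have $N<2^{b+1}$. If $\log p\le N$, then $\log\log p\le b+1$, so $F(p)=O(b^2p\log p)$. If $\log p>N$, observe that a step of $\J$ never takes more than $T(N)+1\le pN+1$ moves. The delay is then $O(pN)=O(p\log p)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Number of Simulations}

In this subsection, only the $\op{move}$ instructions are counted in the delay. All other computation is free, and so are copies.

\begin{theorem}\label{thm:lower}
Let $p\ge2$ and $k,m\ge1$ be integers. Consider a scheme that regularizes every process with $N$ solutions of $\lceil\log N\rceil+1$ bits and amortized delay at most $p$. Suppose that its delay is at most $kp$, that it holds at most $m$ simulations at a time, and that the rest of its state fits in $S$ bits. Then
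\[
N<R\,\big(4k(m+1)^2\big)^{m+2},\qquad\text{where }R=S+m\lceil\log(pN+3)\rceil+1 .
\]
\end{theorem}

We build a process that is silent on a set resembling a Cantor set. While one simulation crosses a long silence, the scheme must output so many solutions that another simulation has to cross a shorter silence, and so on.

\subparagraph{The adversary.} Let $h=m+1$, and assume toward a contradiction that $N\ge R(4kh^2)^{h+1}$. For $1\le j\le h$, let
\[
n_j=R(4kh^2)^j\qquad\text{and}\qquad G_j=\frac{pn_j}{2h}.
\]
Start from $N$ solutions output at consecutive steps. For each $j$, and after each solution whose rank is a multiple of $n_j$ smaller than $N$, insert a \emph{desert of level $j$}, that is, $G_j$ consecutive steps without output. Deserts that follow the same solution are placed one after the other, so all deserts are disjoint. The amortized delay is at most $p$, because
\[
T(i)=i+\sum_{j=1}^h\Big\lfloor\frac{i-1}{n_j}\Big\rfloor G_j\le i+\frac{pi}{2}\le pi .
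\]
The solution of rank $i$ is the pair $(i,z_i)$, for a string $z\in\{0,1\}^N$ to be chosen.

A \emph{configuration} consists of the $S$ bits of state and the positions of the simulations. Each of the $m$ slots is either empty or holds one of at most $pN+2$ positions, so there are at most $2^{R-1}$ configurations. A \emph{window} is a sequence of consecutive configurations of the run. A solution is \emph{visited} in a window if a simulation stands on it in one of these configurations. We first show, by counting configurations as in the lower bound of~\cite{CS} for ordered enumeration, that the memory cannot stand in for many visits.

\begin{lemma}\label{lem:guess}
For some $z$, in every window of the run, fewer than $R$ solutions are output without being visited.
\end{lemma}
\begin{proof}
Choose $z$ uniformly at random, and start the scheme from a fixed configuration. Call an output $(i,\zeta)$ a \emph{guess} if, since this start, rank $i$ has been neither visited nor output. Reveal each bit $z_i$ when it is first visited or guessed. The run up to a guess depends only on revealed bits, and the guessed bit is not among them. So each guess is right with probability $1/2$, conditionally on the past. The probability that there are at least $R$ guesses and that the first $R$ are right is at most $2^{-R}$.

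By a union bound, there is a $z$ for which this happens from no configuration. In the actual run on this $z$, all outputs are right and distinct. Hence each window contains fewer than $R$ guesses, counted from its first configuration.
\end{proof}

We fix such a $z$.

\begin{lemma}\label{lem:cross}
Let $1\le j\le h$. Every window with at least $hn_j+R$ outputs contains a window with at least $G_j-1$ moves, in every configuration of which some simulation is in a desert of level $j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:guess}, more than $hn_j$ solutions are visited in the window. Every simulation in the window descends, through moves and copies, from one that is present at its beginning or from a load. These lines of descent have at most $m+1=h$ starting positions.

For each starting position, mark the first $n_j$ solutions at or after it. Some visited solution is unmarked. A line of descent that reaches it passes through $n_j+1$ consecutive solutions. One of the first $n_j$ of them has a rank divisible by $n_j$, so the line crosses a whole desert of level $j$ within the window. Take the window that extends from its arrival on the first step of this desert to its arrival on the last step.
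\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The whole run has $N\ge hn_h+R$ outputs, so Lemma~\ref{lem:cross} applies to it with $j=h$. Suppose that the lemma has produced a window for some level $j\ge2$. At most $kp$ moves are made without an output, so the number of outputs in this window is at least
\[
\frac{G_j-1}{kp}-1\ \ge\ \frac{n_j}{2hk}-2\ =\ 2hn_{j-1}-2\ \ge\ hn_{j-1}+R .
\]
The lemma thus applies again inside it, with level $j-1$. We obtain $h$ nested windows. In any configuration of the innermost one, there is a simulation in a desert of each of the $h$ levels. The deserts are disjoint, so there are $m+1$ simulations, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
At least one simulation is needed, and we may assume that $m\le\log N$. Then $R=O(\sqrt N\log N)$. For large $N$, Theorem~\ref{thm:lower} gives
\[
3m\log\big(4k(1+\log N)^2\big)\ \ge\ (m+2)\log\big(4k(m+1)^2\big)\ \ge\ \tfrac13\log N .\qedhere
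\]
\end{proof}

\subsection{Unknown Delay}

The convergence condition of Theorem~\ref{thm:unknown} is necessary. We use the adversary of~\cite{CS}, a burst followed by one late solution, and count the outputs at all time scales. Let $(w_j)$ and $F$ be as in Section~\ref{sec:unknown}.

\begin{theorem}\label{thm:unknown-lower}
If $\sum_j1/w_j=\infty$, then no regularization scheme that is given no bound on the amortized delay $p$ has delay $O(F(p))$. This holds whatever its space, and even if it knows the number and the size of the solutions.
\end{theorem}
\begin{proof}
Suppose that the delay is at most $CF(p)$. For $j\ge1$, let $\I_j$ output $r$ fixed solutions at steps $1,\dots,r$, and a last one at step $r2^j$. Its amortized delay is at most $2^j$. Before time $r2^j$, the scheme cannot have seen the last solution of $\I_j$. So it has not halted, and it behaves as on $\I_K$, for any $K\ge j$.

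Consequently, for each $j\le K$, the run on $\I_K$ makes at least $r2^{j-1}/(C2^jw_j)-2$ outputs during the time interval $[r2^{j-1},r2^j)$. Summing over $j$ gives
\[
\frac{r}{2C}\sum_{j=1}^K\frac1{w_j}\le r+1+2K .
\]
Letting $r$ tend to infinity, we get $\sum_{j=1}^K1/w_j\le2C$ for every $K$, a contradiction.
\end{proof}

\section{Oracles to RAM}\label{sec:ram}

We now suppose that the process is the run of a RAM $I$ on a read-only input. As in~\cite{CS}, memory is initially zero, an output instruction takes constant time, and arithmetic takes constant time on values polynomial in the input size. We measure space in registers holding such values. We are given polynomially bounded integers $p$ and $s$ such that $I$ has amortized delay at most $p$ and uses at most $s$ registers. We take $s\ge\max(2,\log N)$, as is done in~\cite{CS}.

A simulation occupies $O(s)$ registers. It can be loaded in fresh memory, or moved, in constant time. A copy takes time $O(s)$, and so does a load in recycled memory. We also use the Gray code counters of~\cite{CS}: a counter with values below $2^K$ can be kept in $O(K)$ registers, so that initializing it, incrementing it and finding its most significant bit take constant time.

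\begin{theorem}\label{thm:ram}
The solutions of $I$ can be enumerated by a RAM, with no preprocessing:
\begin{enumerate}
\item with delay $O(kp)$ and space $O(s(1+\log N/\log k))$, for any polynomially bounded power of two $k\ge2$;
\item with delay $O(p)$ and space $O(s(\log N/\log\log N+\log s))$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, run Algorithm~\ref{alg:cascade} with $\beta=k$ and $\lambda=kp$, loading each simulation in fresh memory. The only large integers are the ranks. The tests on a rank $r$ depend only on the most significant bits of $r$ and $r+1$, so two Gray code counters per simulation suffice.

For the second part, we apply Theorem~\ref{thm:main} to groups of solutions, which are large enough to absorb the cost of copies and of long arithmetic. Let $z=s^2$, and cut the ranks into consecutive \emph{batches} of size $z$. Call a batch \emph{light} if it is complete, is not the first, and has length at most $4pz$. The first $i$ complete batches have total length at most $ipz$, so at least $3i/4-1$ of them are light. Hence the $j$th light batch ends by step $3jpz$. Moreover, if there are $K$ light batches in all, then $N<3(K+1)z$.

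Define a process $\J$ as follows. One step of $\J$ runs $I$ for $pz$ moves, keeping a copy at the beginning of the current batch. The step ends early if a light batch is completed, in which case $\J$ outputs its cursor. It also ends early if $I$ stops, in which case $\J$ outputs a dummy value that we will ignore. By the bounds above, $\J$ has amortized delay at most $4$.

Run the scheme of Theorem~\ref{thm:main} on $\J$, with $k=1$. Its integers have $O(\log N)=O(s)$ bits. So each of its instructions, including moves and copies, takes time $O(pz)$, and each of its simulations and integers takes $O(s)$ registers. It delivers the light batches with delay $O(pz)$, in space $O(s\log N/\log\log N)$.

The final algorithm lists the first batch with the cascade of base $2$, loading in fresh memory. If $N<z$, this is all. Otherwise it goes on with the light batches, in their order of delivery, running the cascade of base $2$ on the rotation of each. The ranks in these cascades are at most $z$, so they fit in a register. Every body advances two background tasks by $O(p)$ instructions.

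The first task obtains the next light batch, computes its rotation, and makes in advance the $O(\log z)$ copies that its cascade will need for loads and jumps. This takes time $O(pz+s\log z)=O(pz)$, so it completes while the current batch is listed. The second task goes through $I$, measures each batch, and lists those that are neither the first nor light, with empty bodies. It takes time $O(pN)$ in total. It completes too, because the cascades have $(K+1)z>N/3$ bodies.

The time between events is $O(p)$, so the delay is $O(p)$ by Lemma~\ref{lem:bracket}. The current and the next cascade add $O(s\log s)$ registers to the space.
\end{proof}

\section{Conclusion}

In the blackbox model, amortized delay can be turned into worst case delay with only a constant factor loss, and the space that this requires is $\Theta(\log N/\log\log N)$ simulations. Theorem~\ref{thm:main} gives the tradeoff for every larger delay. Not knowing the amortized delay costs no additional space, and its cost in delay is governed by the convergence of a series.

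Some questions remain. The construction of Section~\ref{sec:optimal} depends on copying simulations. If copies are forbidden, the cascade still matches the lower bound when $k\ge(\log N)^\varepsilon$ for a fixed $\varepsilon>0$. For constant $k$, we only know that the answer then lies between $\Omega(\log N/\log\log N)$ and $O(\log N)$. Next, we bound the total time of our schemes only by $N$ times their delay, whereas one version of geometric regularization has total time $O(T(N))$. We have not tried to combine the two guarantees. Finally, our lower bounds concern deterministic blackbox schemes. They do not exclude that a transformation which inspects the code of the algorithm achieves delay $O(p)$ in space $O(s)$.

\end{document}
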